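\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\allowdisplaybreaks

\title[Fast MHD shock waves]{Violent instability of fast magnetohydrodynamic shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider planar fast shock waves in three-dimensional ideal compressible magnetohydrodynamics (MHD), and compute their Kreiss--Lopatinski\u{\i} determinant in closed form, for any inclination of the magnetic field and any equation of state. When the sound speed and the Alfv\'en speed coincide behind the shock, the regularized determinant vanishes at a conical point of the characteristic variety. We find an explicit condition under which this root generates exponentially growing modes.

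We deduce that in every polytropic gas, whatever the adiabatic exponent $\gamma>1$, an open set of fast Lax shocks is violently unstable, so that the linearized problem is ill-posed in the sense of Hadamard. This happens already in two space dimensions. We also exhibit a fast shock in a monatomic gas which has no growing two-dimensional mode and is violently unstable in three dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Fast shock waves are the magnetohydrodynamic counterpart of the shocks of gas dynamics. They model planetary bow shocks and the fronts driven by solar eruptions and supernovae. Without a magnetic field, every shock in a polytropic gas is uniformly stable, and it persists under small perturbations for a short time \cite{erpenbeck,majda}. It is a classical question whether fast shocks in such a gas are at least weakly stable, that is, free of exponentially growing normal modes.

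The rigorous results point to stability. Gardner and Kruskal \cite{GK} proved it for $\gamma<3$ when the magnetic field is parallel or perpendicular to the normal of the front. Blokhin and Trakhinin separated uniform from neutral stability in these two cases, and proved uniform stability for weak magnetic fields; see their survey \cite{BT}. M\'etivier and Zumbrun \cite{MZ} extended Majda's nonlinear theory to uniformly stable MHD shocks. Slow shocks, on the other hand, are known to be unstable in large ranges of parameters \cite{BT,SE}.

For an oblique field of finite strength the determinant has been studied numerically, with differing conclusions. Lessen and Deshpande \cite{LD} reported that fast shocks are stable for $\gamma=5/3$. Later computations by Filippova \cite{filippova} in three dimensions (see the account in \cite{BT}), and by Trakhinin \cite{trakhinin03} in two dimensions, found regions of instability. These two works are the closest to ours. To our knowledge, no fast shock in a polytropic gas has been proved unstable, and no analytic criterion for such an instability is available.

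In this paper we answer the question in the negative for every $\gamma>1$, in two and in three dimensions. The unstable shocks satisfy the Lax and entropy conditions and form an open set. They are detected by an explicit pair of inequalities, valid for any equation of state. We also prove that a two-dimensional analysis cannot decide the three-dimensional problem: for $\gamma=5/3$ we give a shock which is unstable only to perturbations that vary across the plane of the magnetic field and the normal.

A related normal modes analysis appears in the study of the plasma-vacuum interface by Catania, D'Abbicco and Secchi \cite{CDS}. They multiply the eigenvectors by scalar factors, so that the determinant stays finite at the singular points of the symbol. They continue its roots from an explicitly solvable equation, and examine which roots fall on the singular points. One of their assumptions, that the sound speed differs from the Alfv\'en speed, keeps a root away from a branch point, and they remark that multiple roots are typical of the transition to instability. We carry out a normal modes analysis for shocks, and we work exactly at this resonance.

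When the two speeds agree, the fast, slow and Alfv\'en waves travelling along the field coalesce. The normal components of the nearby group velocities then fill an interval, which may contain the speed of the shock. The eigenvector has a pole at this point, and after its removal the determinant vanishes there. The equation for the nearby roots is quadratic to leading order, and it has a root in the unstable half-plane exactly when a number $M$, computed from the basic state, lies in an interval $(1,M_*)$. Localization at a multiple characteristic is a standard tool in boundary value problems; see \cite{metivier,MZ}. The use of a single left eigenvector for an extreme shock is also classical; see \cite{trakhinin03,ZS}.

Our results concern the linearized problem. We do not determine the whole region of instability, which remains an open problem.

Section \ref{problem} describes the basic state and the linearized equations, and Section \ref{main} contains the statements. In Sections \ref{reductions} and \ref{normal} the search for growing modes is reduced to one scalar equation, which is computed in Section \ref{lop}. Its roots near the resonance are studied in Section \ref{growing}. Section \ref{poly} treats polytropic gases, with some polynomial inequalities left to Appendix \ref{app}.

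\section{Formulation of the problem}\label{problem}

The equations of ideal compressible MHD in $\R^3$ are
\begin{equation}\label{mhd}
\begin{cases}
\p_t\rho+\dv(\rho v)=0,\\
\p_t(\rho v)+\dv(\rho v\otimes v-H\otimes H)+\nabla q=0,\\
\p_tH-\nabla\times(v\times H)=0,\\
\p_tE+\dv\bigl((E+q)v-(v\cdot H)H\bigr)=0,
\end{cases}
\end{equation}
with the constraint $\dv H=0$. Here $q=p+|H|^2/2$ is the total pressure and $E=\rho e+\rho|v|^2/2+|H|^2/2$. The internal energy $e(\rho,S)$ is smooth and satisfies $de=T\,dS+p\rho^{-2}d\rho$, with $T>0$ and $c^2:=\p_\rho p>0$. We denote by $h=e+p/\rho$ the enthalpy and by $\Gamma=(\rho T)^{-1}\p_Sp$ the Gr\"uneisen coefficient. In a polytropic gas
\[
p=(\gamma-1)\rho e>0,\qquad \Gamma=\gamma-1,\qquad c^2=\gamma p/\rho .
\]
We abbreviate \eqref{mhd} as $\p_tu+\sum_j\p_jF_j(u)=0$. Across a front $x_1=t+\varphi(t,x')$, where $x'=(x_2,x_3)$, the Rankine--Hugoniot conditions are
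\begin{equation}\label{RH}
(1+\p_t\varphi)[u]=[F_1]-\p_2\varphi\,[F_2]-\p_3\varphi\,[F_3].
\end{equation}
The bracket is the value ahead of the front (larger $x_1$) minus the value behind it. These conditions imply the continuity of the normal magnetic field.

\medskip
\textbf{The basic state.} We use the symmetries of \eqref{mhd} and a choice of units to normalize a planar shock. The front is $x_1=t$. Behind it the gas is at rest, with density $1$ and magnetic field $b=(b_1,b_2,0)$, where $b_1,b_2\ge0$. From now on $p,q,E,T,c,h,\Gamma$ refer to this state, and the subscript $0$ refers to the state ahead.

The fast speed $c_f$ behind the front is the largest root $U$ of
\[
(U^2-c^2)(U^2-b_1^2)=U^2b_2^2 .
\]
The fast speed $c_{f,0}$ ahead is defined likewise, with $c_0$ and $H_0/\sqrt{\rho_0}$. A \emph{fast shock} is a solution of \eqref{RH} with $\varphi=0$ such that
\begin{equation}\label{lax}
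R:=1/\rho_0>1,\qquad b_1<1<c_f,\qquad c_{f,0}<1-v_{0,1}.
\end{equation}
We set
\begin{equation}\label{par}
a=R-1,\qquad \sigma=R-b_1^2,\qquad d=a/\sigma,\qquad \theta=b_2^2/\sigma,
\end{equation}
and we shall often use the identities
\begin{equation}\label{ids}
1-b_1^2=(1-d)\sigma,\qquad db_1^2+(1-d)R=1,\qquad db_2^2=a\theta .
\end{equation}
Let $e_1,e_2,e_3$ be the canonical basis. The jump conditions for mass, momentum and magnetic field are equivalent to
\begin{equation}\label{ahead}
H_0=b-D,\quad v_0=-ae_1+b_1D,\quad q_0=q-a,\qquad\text{where } D=db_2e_2 .
\end{equation}
The jump condition for the energy is $R(E_0+q_0)=E+q_0-b_1H_0\cdot v_0$. Since $E+q_0=h+|b|^2-a$, it can be written as
\begin{equation}\label{energy}
R(E_0+q_0-b\cdot H_0)=h+a(b_1^2d\theta-1).
\end{equation}

\medskip
\textbf{Linearization.} We denote perturbations by primes, so that
\[
p'=c^2\rho'+\Gamma TS',\qquad q'=p'+b\cdot H'.
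\]
Behind the front they satisfy $\dv H'=0$, $\p_tS'=0$ and
\begin{equation}\label{lin}
\begin{cases}
\p_tp'+c^2\dv v'=0,\\
\p_tv'+\nabla q'-(b\cdot\nabla)H'=0,\\
\p_tH'+b\dv v'-(b\cdot\nabla)v'=0 .
\end{cases}
\end{equation}
For $W=(p'/c,v',H')\in\C^7$ this is a system $\p_tW+\sum_j\Ac_j\p_jW=0$ with real symmetric matrices. Ahead of the front there is an analogous system. The two are coupled on $x_1=t$ by the linearization of \eqref{RH}, in which $\varphi$ is an unknown.

\section{Main results}\label{main}

\begin{Def}
A \emph{growing mode} with frequency $(\lambda,\eta)\in\C\times\R^2$, $\Im\lambda>0$, is a nonzero solution of the linearized problem, including the divergence constraint, of the form
\[
u'=e^{i(\eta\cdot x'-\lambda t)}\,\widehat u(x_1-t),\qquad \varphi=e^{i(\eta\cdot x'-\lambda t)}\,\widehat\varphi,
\]
with $\widehat u$ of class $H^1$ on each half-line. We write $\eta=(\eta_2,\eta_3)$, and call the mode \emph{coplanar} if $\eta_3=0$. A shock is \emph{violently unstable} if it has a growing mode.
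\end{Def}

By homogeneity, a growing mode produces one with frequency $(n\lambda,n\eta)$ for every integer $n\geq1$. Their Sobolev norms over a period in $x'$ grow polynomially in $n$ at $t=0$, and exponentially in $n$ at any $t>0$. Hence a violently unstable shock admits no energy estimate, whatever finite loss of derivatives is allowed.

For a given polytropic gas, normalized fast shocks are determined by $(R,b_1,b_2)$; see Lemma \ref{lem:poly}. Open sets of shocks refer to these three parameters.

\begin{Thm}\label{thm1}
For every $\gamma>1$, the violently unstable fast shocks of the polytropic gas with exponent $\gamma$ contain a nonempty open set. So do the fast shocks which have a coplanar growing mode.
\end{Thm}

Theorem \ref{thm1} rests on a criterion that holds for any equation of state. Define
\begin{equation}\label{Aell}
\ell=b_1(1-\theta),\qquad A=\frac{R(1-\theta)-c^2}{d}+\Gamma(R-b_1\ell).
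\end{equation}

\textbf{Resonant basic states.} We call a fast shock \emph{resonant} if $b_1,b_2>0$ and $c=|b|$. For such a shock we set
\begin{equation}\label{MM}
M=\frac{|b|^2(A+\Gamma\ell+|b|^2)-Rb_1(\Gamma+b_1)}{Rb_1b_2},\qquad M_*=\frac{b_2}{2(1-b_1)} .
\end{equation}

\begin{Thm}\label{thm2}
Assume that a resonant fast shock satisfies
\begin{equation}\label{window}
1<M<M_* .
\end{equation}
Then for $\eta=(b_2,\eta_3)$ and every small $\eta_3>0$ it has a growing mode, with
\begin{equation}\label{rate}
\Im\lambda=\frac{|b|\,(1-M/M_*)}{2\sqrt{M^2-1}}\;\eta_3+O(\eta_3^2).
\end{equation}
Every fast shock, resonant or not, whose parameters $(R,b_1,b_2,c,\Gamma)$ are close enough to those of the given one is violently unstable.
\end{Thm}

The interval in \eqref{window} is sharp for modes of this kind; see Remark \ref{sharp}.

\begin{Thm}\label{thm3}
Let $\gamma=5/3$. The states
\begin{align*}
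(\rho,p,v,H)&=\Bigl(1,\ \tfrac{11}{10},\ 0,\ \bigl(\tfrac23,\tfrac{5\sqrt2}{6},0\bigr)\Bigr) &&\text{for } x_1<t,\\
(\rho,p,v,H)&=\Bigl(\tfrac38,\ \tfrac{27}{320},\ \bigl(-\tfrac53,\tfrac{5\sqrt2}{12},0\bigr),\ \bigl(\tfrac23,\tfrac{5\sqrt2}{24},0\bigr)\Bigr) &&\text{for } x_1>t
\end{align*}
form a fast shock which is violently unstable and has no coplanar growing mode.
\end{Thm}

This is a shock of moderate strength. Its compression ratio is $8/3$. Ahead of it, the field makes an angle of about $24^\circ$ with the normal, and the ratio of gas pressure to magnetic pressure is $27/85$.

\section{Some reductions}\label{reductions}

We fix $(\lambda,\eta)$ with $\Im\lambda>0$, put $y=x_1-t$, and omit the hats and the exponential factor.

\medskip
\textbf{The state ahead.} By \eqref{lax}, all the normal characteristic speeds ahead of the front are smaller than $1$. By Hersh's lemma \cite{hersh}, whose argument is recalled in Section \ref{normal}, the equations on $y>0$ have no nonzero decaying solution. Thus a growing mode vanishes for $y>0$.

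\medskip
\textbf{The boundary conditions.} The linearization of \eqref{RH} now reads $F_1'-u'=i\varphi J$ on $y=0$, where
\begin{equation}\label{J}
J=(J_\rho,J_v,J_H,J_E):=\lambda[u]-\eta_2[F_2]-\eta_3[F_3].
\end{equation}
Explicitly,
\begin{align*}
v_1'-\rho'&=i\varphi J_\rho,\\
q'e_1-b_1H'-H_1'b-v'&=i\varphi J_v,\\
v_1'b-b_1v'-H'&=i\varphi J_H,\\
h(v_1'-\rho')-TS'+b\cdot(v_1'b-b_1v'-H')&=i\varphi J_E .
\end{align*}
The first component of the third line gives $H_1'=-i\varphi J_{H,1}$. Set
\begin{equation}\label{Jp}
J_S=J_E-hJ_\rho-b\cdot J_H,\qquad J_p=c^2J_\rho+\Gamma J_S .
\end{equation}
The boundary conditions are then equivalent to $TS'(0)=-i\varphi J_S$ together with
\begin{equation}\label{bc}
(\Ac_1-I)W(0)=i\varphi\,\bigl(J_p/c,\ J_v-J_{H,1}b,\ J_H\bigr).
\end{equation}
The eigenvalues of $\Ac_1$ are $0$, $\pm b_1$, $\pm c_f$ and the two slow speeds, whose modulus is at most $b_1$. So $\Ac_1-I$ is invertible and has exactly one positive eigenvalue. In particular $\varphi=0$ gives only the zero solution, and we may take $\varphi=1$.

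\medskip
\textbf{The entropy and the constraint.} The entropy is $S'(y)=S'(0)e^{-i\lambda y}$, which decays as $y\to-\infty$. It imposes no condition.

For any solution of \eqref{lin} we have $\p_t\dv H'=0$, so $\dv H'$ is also a multiple of $e^{-i\lambda y}$. We identify $\eta$ with $(0,\eta_2,\eta_3)$. The equation for $H_1'$ and the boundary conditions give
\[
\dv H'|_{y=0}=-i\lambda H_1'-i\eta\cdot(v_1'b-b_1v'-H')=\varphi\,(\eta\cdot J_H-\lambda J_{H,1}).
\]
By \eqref{J}, $\eta\cdot J_H=\lambda\,\eta\cdot[H]$ and $J_{H,1}=\eta\cdot[v_1H-H_1v]=\eta\cdot[H]$. Hence the constraint holds automatically. We have proved the following.

\begin{Lem}\label{lem:red}
There is a growing mode with frequency $(\lambda,\eta)$ if and only if the solution of
\begin{equation}\label{ode}
(\Ac_1-I)\frac{dW}{dy}=i(\lambda-\eta_2\Ac_2-\eta_3\Ac_3)W
\end{equation}
with the datum \eqref{bc}, $\varphi=1$, decays as $y\to-\infty$.
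\end{Lem}

\section{Normal modes analysis}\label{normal}

For $\xi\in\C$ we set
\[
k=(\xi,\eta_2,\eta_3),\qquad \omega=\lambda+\xi,\qquad \Ac(k)=\textstyle\sum_jk_j\Ac_j .
\]
Dot products of complex vectors are bilinear. The function $e^{i\xi y}r$ solves \eqref{ode} if and only if $\Ac(k)r=\omega r$. The characteristic polynomial of $\Ac(k)$ is
\[
\omega\,\bigl(\omega^2-(b\cdot k)^2\bigr)\,P(\omega,k),\qquad
P=\omega^4-(k\cdot k)\bigl((c^2+|b|^2)\omega^2-c^2(b\cdot k)^2\bigr).
\]
No root $\xi$ is real, because $\Ac(k)$ has real eigenvalues for real $k$. So the number of roots with $\Im\xi>0$ can be computed at $\eta=0$, where it equals the number of positive eigenvalues of $\Ac_1-I$. There is therefore exactly one such root, and it is simple. We call it the \emph{incoming root}. It satisfies
\[
\Im\omega>\Im\xi>0,\qquad \Im(\omega\pm b\cdot k)>0,
\]
since $b_1<1$. Thus it is a root of $P$, and we may define
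\[
X=\frac{\xi}{\omega},\qquad Y=\frac{b\cdot k}{\omega},\qquad z=1-Y^2\neq0,\qquad Q=|b|^2+c^2z .
\]
The equation $P=0$ becomes $Q\,k\cdot k=\omega^2$. It follows that the vector
\begin{equation}\label{V}
V=\frac1z\Bigl(Q\frac{k}{\omega}-Yb\Bigr)\qquad\text{satisfies}\qquad k\cdot V=\omega,\quad b\cdot V=c^2Y .
\end{equation}
Substitution in \eqref{lin} shows that $r=(c,V,b-YV)$ is an eigenvector of $\Ac(k)$ for the eigenvalue $\omega$; the corresponding value of $q'$ is $Q$.

Since $\Ac(k)$ is symmetric, the row $r^{\intercal}(\Ac_1-I)$ is a left eigenvector of the system \eqref{ode} for the incoming root. The solutions which decay as $y\to-\infty$ are those whose datum is annihilated by this row. By Lemma \ref{lem:red}, a growing mode exists if and only if
\begin{equation}\label{scalar}
J_p+V\cdot(J_v-J_{H,1}b)+(b-YV)\cdot J_H=0
\end{equation}
at the incoming root.

\section{The Lopatinski\u{\i} determinant}\label{lop}

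With $A$ and $\ell$ as in \eqref{Aell}, we define
\begin{equation}\label{Delta}
\triangle=A+\Gamma\ell Y+c^2Y^2-RX(\Gamma+V_1),\qquad V_1=c^2X+\frac{|b|^2X-b_1Y}{1-Y^2}.
\end{equation}
Here $V_1$ is the first component of \eqref{V}.

\begin{Prop}\label{prop:lop}
A fast shock has a growing mode with frequency $(\lambda,\eta)$ if and only if there is $\xi\in\C$ such that
\[
\Im\xi>0,\qquad P(\lambda+\xi,k)=0,\qquad \triangle=0 .
\]
\end{Prop}

\begin{proof}
We show that the left-hand side of \eqref{scalar} equals $(ad\omega/R)\triangle$. Since $[u]=[F_1]$, we have $J=\omega[u]-\sum_jk_j[F_j]$. By homogeneity we may divide $J$ and $k$ by $\omega$, that is, compute as if $\omega=1$. Put
\[
\Theta=-k\cdot v_0=d(RX-b_1Y),\qquad Z=k\cdot H_0=(1-d)Y+db_1X .
\]
From \eqref{ahead} and \eqref{ids} we obtain
\begin{align*}
J_\rho&=(\Theta-a)/R, & J_v-J_{H,1}b&=(1+\Theta)v_0/R+ak-ZD,\\
J_H&=-D+\Theta H_0+Zv_0, & J_E&=E_0-E+(E_0+q_0)\Theta+(H_0\cdot v_0)Z,
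\end{align*}
where we used $J_{H,1}=-k\cdot D=Z-Y$. We evaluate the terms of \eqref{scalar} in three groups.

(I) The quantity $J_S$ in \eqref{Jp} is an affine function of $(\Theta,Z)$. It vanishes at $(X,Y)=(1,b_1)$, that is, at $(\Theta,Z)=(a,b_1)$, by the jump conditions. By \eqref{energy}, the coefficient of $\Theta$ is $a(b_1^2d\theta-1)/R$. The coefficient of $Z$ is $-D\cdot v_0=-ad\theta b_1$. Returning to $X,Y$ and using \eqref{ids}, we find
\begin{equation}\label{T1}
J_p=\frac{c^2}{R}(\Theta-a)+\frac{ad\,\Gamma}{R}\bigl(R(1-X)+\ell(Y-b_1)\bigr).
\end{equation}

(II) We have $b\cdot D=a\theta$, $b\cdot H_0=|b|^2-a\theta$ and $b\cdot v_0=-a\ell$. Hence
\begin{equation}\label{T2}
b\cdot J_H=-a\theta+d(|b|^2X-b_1Y).
\end{equation}

(III) By \eqref{V},
\[
V\cdot D=d(c^2Y-b_1V_1),\qquad V\cdot v_0=d(c^2b_1Y-RV_1).
\]
The remaining terms of \eqref{scalar} are
\begin{multline*}
V\cdot(J_v-J_{H,1}b-YJ_H)\\
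=a+(V\cdot v_0)\Bigl(\frac{1+\Theta}{R}-YZ\Bigr)+(V\cdot D)\bigl(Y(1+\Theta)-Z\bigr)-c^2\Theta Y^2 .
\end{multline*}
The definitions of $\Theta,Z$ and \eqref{ids} give
\begin{gather*}
(1+\Theta)(1+b_1Y)-Z(RY+b_1)=z+aX,\\
b_1(1+\Theta)-RZ=b_1-Y,\qquad d(1+\Theta-b_1Z)-\Theta=d(1-X).
\end{gather*}
These terms are therefore equal to
\begin{equation}\label{T3}
a-d(z+aX)V_1+dc^2Y\Bigl(\frac{b_1-Y}{R}+Y(1-X)\Bigr).
\end{equation}

We add \eqref{T1}, \eqref{T2} and \eqref{T3}, and substitute $zV_1=|b|^2X-b_1Y+c^2zX$. The sum is
\[
a(1-\theta)-\frac{ac^2}{R}+\frac{ad}{R}\Bigl(c^2Y^2-RXV_1+\Gamma\bigl(R(1-X)+\ell(Y-b_1)\bigr)\Bigr)=\frac{ad}{R}\,\triangle .\qedhere
\]
\end{proof}

The function $\triangle$ has poles on the Alfv\'en planes $Y=\pm1$. To study them, we introduce the component of $k/\omega$ across the field in the $(x_1,x_2)$-plane, multiplied by $|b|$:
\[
w=b_2X-b_1\eta_2/\omega .
\]
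Then
\begin{equation}\label{coord}
|b|^2X=b_1Y+b_2w,\qquad |b|^2\eta_2/\omega=b_2Y-b_1w,
\end{equation}
and $|b|^2k\cdot k/\omega^2=Y^2+w^2+|b|^2\eta_3^2/\omega^2$. For $b\neq0$ and $Q\ne0$, the equation $P=0$ takes the form
\begin{equation}\label{disp}
w^2+\frac{|b|^2\eta_3^2}{\omega^2}=z\Bigl(1-\frac{c^2}{|b|^2+c^2z}\Bigr).
\end{equation}
We remove the poles by a scalar factor (compare \cite{CDS}):
\begin{equation}\label{reg}
z\triangle=zG-Rb_2Xw,\qquad G:=A+\Gamma\ell Y+c^2Y^2-RX(\Gamma+c^2X).
\end{equation}
This regularized determinant vanishes at $z=w=0$. If $c=|b|$, the right-hand side of \eqref{disp} is $z^2/(1+z)$, so that $z=w=\eta_3=0$ is the vertex of a cone.

For coplanar modes the resonant determinant reduces to a cubic on a circle.

\begin{Lem}\label{lem:circle}
Consider a resonant shock, and a solution of $P=0$ with $\eta_3=0$ and $\omega z\neq0$. Then $w\neq0$, the number $\varsigma=z/w$ satisfies $Y^2+\varsigma^2=2$, and $\varsigma\triangle=\Dc(Y,\varsigma)$, where
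\[
\Dc=\varsigma\,(A+\Gamma\ell Y+|b|^2Y^2)-\frac{R}{|b|^2}\bigl(b_1Y\varsigma+b_2(\varsigma^2-1)\bigr)(\Gamma+b_1Y+b_2\varsigma).
\]
If $\Gamma\ge0$, then $\Dc$ has at most six zeros on the complex conic $Y^2+\varsigma^2=2$.
\end{Lem}

\begin{proof}
We have $Q\neq0$, and \eqref{disp} gives $w^2=z^2/(1+z)$. Hence $\varsigma^2=1+z$ and $w=\varsigma-1/\varsigma$. By \eqref{coord}, $V_1=|b|^2X+b_2/\varsigma=b_1Y+b_2\varsigma$, and the formula follows. The conic is irreducible, and
\[
\Dc(\sqrt2,0)=Rb_2(\Gamma+\sqrt2\,b_1)/|b|^2>0 .
\]
B\'ezout's theorem gives the last assertion.
\end{proof}

\section{Constructing growing modes}\label{growing}

\subsection{The roots near the pole}\label{curve}
Consider any fast shock with $b_1,b_2>0$, and normalize $\eta_2=b_2$. We use $(z,w)$ near $(0,0)$ as coordinates, with $Y=\sqrt{1-z}$. By \eqref{coord},
\[
X=\frac{b_1Y+b_2w}{|b|^2},\qquad \omega=\frac{|b|^2b_2}{b_2Y-b_1w},\qquad \xi=\omega X,\qquad\lambda=\omega-\xi .
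\]
At the origin $\omega=|b|^2$, $\xi=b_1$ and $X=b_1/|b|^2\neq0$. By \eqref{reg} and the implicit function theorem, the equation $z\triangle=0$ defines near the origin a curve
\[
w=z\Mc(z),\qquad \Mc(0)=\frac{|b|^2G|_{z=w=0}}{Rb_1b_2}.
\]
The function $\Mc$ is holomorphic, real for real $z$, and analytic in the parameters $(R,b_1,b_2,c,\Gamma)$. For a resonant shock, $\Mc(0)=M$.

Along this curve $\omega$, $\xi$ and $\lambda$ are functions of $z$ with the same properties, and
\begin{equation}\label{deriv}
\frac{d\xi}{dz}(0)=\frac{|b|^2\Mc(0)}{b_2},\qquad
\frac{d\lambda}{dz}(0)=\frac{|b|^2}{2}\Bigl(1-\frac{2(1-b_1)}{b_2}\Mc(0)\Bigr).
\end{equation}
Equation \eqref{disp} becomes
\begin{equation}\label{master}
|b|^2\eta_3^2=\omega(z)^2\,z\,\Hc(z),\qquad \Hc(z):=1-\frac{c^2}{|b|^2+c^2z}-z\Mc(z)^2 .
\end{equation}

\begin{Lem}\label{lem:local}
Fix a resonant shock with $0<M<M_*$. There are $\delta>0$ and a neighborhood $\mathcal V$ of its parameters with the following property. If, for a fast shock with parameters in $\mathcal V$, equation \eqref{master} has a solution with
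\[
\eta_3\in\R,\qquad |z|<\delta,\qquad \Im z>0,
\]
then this shock has a growing mode with frequency $(\lambda(z),(b_2,\eta_3))$. If this solution $z$ is isolated, then all nearby fast shocks have a growing mode with the same $\eta_3$.
\end{Lem}

\begin{proof}
If $f$ is holomorphic near $0$ and real on the real axis, then
\begin{equation}\label{imag}
\Im f(z)=\bigl(f'(0)+O(|z|)\bigr)\Im z .
\end{equation}
The two derivatives in \eqref{deriv} are positive, uniformly for nearby parameters. So $\Im\xi>0$ and $\Im\lambda>0$ when $|z|<\delta$ and $\Im z>0$. Since $z\neq0$, we have $\triangle=0$, and Proposition \ref{prop:lop} applies. The last assertion follows from Hurwitz's theorem on the persistence of isolated zeros.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
For a resonant shock,
\begin{equation}\label{Hres}
\Hc(z)=z\Bigl(\frac1{1+z}-\Mc(z)^2\Bigr).
\end{equation}
Thus \eqref{master} reads $\eta_3^2=|b|^2z^2\bigl(1-M^2+O(z)\bigr)$. Since $M>1$, we can take a holomorphic square root and invert it. For small $\eta_3>0$ this gives an isolated solution
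\[
z=\frac{i\,\eta_3}{|b|\sqrt{M^2-1}}+O(\eta_3^2).
\]
Lemma \ref{lem:local} provides the growing modes, for this shock and for nearby ones. Formula \eqref{rate} follows from \eqref{deriv}. \qed

\begin{Rem}\label{sharp}
If a resonant shock does not satisfy $1\le M\le M_*$, it has no growing mode whose incoming root $(\omega,k)$ lies in a small conic neighborhood of $(|b|^2,b)$. Indeed, for $0\le M<1$ and real $\eta_3$, the small solutions $z$ of \eqref{master} are real. For $M<0$ or $M>M_*$, the derivatives \eqref{deriv} have opposite signs, so that $\Im\xi\,\Im\lambda\le0$ by \eqref{imag}.
\end{Rem}

\subsection{Coplanar modes}
At the endpoint $M=1$, leaving the resonance produces a two-dimensional instability.

\begin{Prop}\label{prop:2d}
Consider a real-analytic family of fast shocks, depending on a parameter $\varepsilon$. Assume that at $\varepsilon=0$ the shock is resonant, with
\[
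\Gamma\ge0,\qquad M=1<M_*,\qquad \frac{d}{d\varepsilon}\bigl(|b|^2-c^2\bigr)\neq0 .
\]
Then there are arbitrarily small $\varepsilon\neq0$ such that the corresponding shock, and every fast shock close enough to it, has a coplanar growing mode.
\end{Prop}

\begin{proof}
We solve $\Hc(z,\varepsilon)=0$. Since $\Hc(0,\varepsilon)=1-c^2/|b|^2$, the implicit function theorem gives a holomorphic solution $\varepsilon=\varepsilon(z)$, real for real $z$, with $\varepsilon(0)=0$. By \eqref{Hres} and $M=1$, we have $\varepsilon'(0)=0$.

The function $\varepsilon(z)$ is not identically zero. Otherwise $P$ and $\triangle$ would both vanish along the curve of Subsection \ref{curve}, for $\varepsilon=\eta_3=0$ and $z\ne0$, contrary to Lemma \ref{lem:circle}. Therefore $\varepsilon(z)=Cg(z)^n$, where $n\ge2$, $C$ is real and nonzero, and $g(z)=z+O(z^2)$ is holomorphic and real on the real axis.

For small $\varrho>0$ put $z=g^{-1}(\varrho e^{i\pi/n})$. Then $\Im z>0$, and $\varepsilon=-C\varrho^n$ is real and nonzero. The zero $z$ of $\Hc(\cdot,\varepsilon)$ is isolated, because $\Hc(0,\varepsilon)\neq0$. We conclude by Lemma \ref{lem:local} with $\eta_3=0$.
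\end{proof}

\section{Unstable shocks in a polytropic gas}\label{poly}

In this section $\Gamma=\gamma-1>0$. We use $(d,\theta,\sigma)$ as parameters, so that
\[
a=d\sigma,\qquad R=1+d\sigma,\qquad b_1^2=1-(1-d)\sigma,\qquad b_2^2=\theta\sigma,
\]
and we put $s=\theta(1-d/2)$.

\subsection{Parametrization of the shocks}

\begin{Lem}\label{lem:poly}
For the states \eqref{ahead}, the jump conditions are equivalent to
\begin{equation}\label{hug}
c^2=\gamma p=R(1-s)+\frac{\Gamma a}{2}(1-\theta),\qquad
\gamma p_0=1-s-\frac{\Gamma a}{2}(1-\theta+\theta d).
\end{equation}
If $d,\theta\in(0,1)$, $0<(1-d)\sigma<1$, $p_0>0$ and $c_f>1$, they define a fast shock, across which the entropy increases.
\end{Lem}

\begin{proof}
The relation $q-q_0=a$ gives $p-p_0=a(1-s)$. Since
\[
R(E_0+q_0)=h_0+|v_0|^2/2+R|H_0|^2,
\]
condition \eqref{energy} becomes
\[
\frac\gamma\Gamma(p-Rp_0)=h-h_0=a\Bigl(1+\frac a2-\theta+\frac{b_1^2d\theta}{2}\Bigr).
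\]
Solving these two linear equations for $p,p_0$ gives \eqref{hug}.

In \eqref{lax} it remains to check that $c_{f,0}<R$. As $R^2>Rb_1^2$, this is equivalent to
\[
(R^2-\gamma Rp_0)(R^2-Rb_1^2)>R^3(1-d)^2b_2^2,
\]
that is, to $R-\gamma p_0>R\theta(1-d)^2$. By \eqref{hug}, $R-\gamma p_0>a+s$, and $a+s\ge(1+a)\theta(1-d)^2$.

Finally, \eqref{hug} implies the Hugoniot relation
\[
\frac{p-Rp_0}{\Gamma}=a\Bigl(\frac{p+p_0}{2}+\frac{|D|^2}{4}\Bigr).
\]
So $p/p_0$ is at least the pressure ratio of the gas-dynamical shock with compression $R$, which exceeds $R^\gamma$.
\end{proof}

From \eqref{hug} we obtain
\begin{equation}\label{res}
|b|^2-c^2=s-\sigma K,\qquad K:=(1-\theta)\Bigl(1+\frac{\Gamma d}{2}\Bigr)-ds .
\end{equation}
The resonant states are thus given by $\sigma=s/K$. For them
\begin{equation}\label{cf}
c_f^2=|b|^2+|b|b_2>(b_1+b_2/2)^2,
\end{equation}
so that $M_*\ge1$ implies $c_f>1$.

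Inserting \eqref{hug} in \eqref{Aell} gives
\[
A=-\frac{\theta R}{2}+\Gamma\Bigl(\frac{\sigma+b_2^2}{2}+\theta b_1^2\Bigr).
\]
Consequently $N:=Rb_1b_2(M-1)$ equals $N_0+\Gamma N_1$, where
\begin{equation}\label{N}
\begin{aligned}
N_0&=|b|^2\Bigl(|b|^2-\frac{\theta R}{2}\Bigr)-Rb_1(b_1+b_2),\\
N_1&=|b|^2\Bigl(\frac{\sigma+b_2^2}{2}+b_1-\theta b_1(1-b_1)\Bigr)-Rb_1 .
\end{aligned}
\end{equation}

\begin{Lem}\label{lem:end}
For every $\Gamma>0$ there is a resonant fast shock with $d,\theta\in(0,1)$, $M_*=1$ and $N>0$.
\end{Lem}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $(d,\theta_*)$ be the parameters given by Lemma \ref{lem:end}. We keep $d$ fixed, let $\theta$ vary in $(0,\theta_*]$, and take $\sigma=s/K$.

The function $K$ is decreasing in $\theta$ and positive at $\theta_*$. Hence $\sigma$, $a$ and $b_2$ are positive and increasing in $\theta$. In particular $0<b_1<1$ and $b_2<2$ on the whole interval. By \eqref{hug}, the condition $p_0>0$ is equivalent to
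\[
\Gamma a<1+\frac{1-\theta}{1-\theta+\theta d}.
\]
The right-hand side is decreasing in $\theta$, so this holds on $(0,\theta_*]$.

Next, $M_*>1$ is equivalent to $b_1^2>(1-b_2/2)^2$, that is, to $b_2>\sigma(1-d+\theta/4)$. After squaring, this becomes
\[
K>(1-d/2)(1-d+\theta/4)^2 .
\]
Equality holds at $\theta_*$, the left-hand side is decreasing, and the right-hand side is increasing. Therefore $M_*>1$ for $0<\theta<\theta_*$. By \eqref{cf} and Lemma \ref{lem:poly}, all these states are resonant fast shocks.

As $\theta\to0$ we have $\sigma=O(\theta)$, $b_2=O(\theta)$, $R=b_1^2+\sigma$ and $|b|^2=b_1^2+O(\theta^2)$. Thus \eqref{N} gives
\[
N=-\frac\theta2-\Bigl(1+\frac\Gamma2\Bigr)\sigma-b_2+O(\theta^2)<0 .
\]
Since $N>0$ at $\theta_*$, the function $N$ has a largest zero $\theta_0$ in $(0,\theta_*)$, and there $M=1<M_*$.

For $\theta$ slightly larger than $\theta_0$ we have $1<M<M_*$. Theorem \ref{thm2} then gives an open set of violently unstable fast shocks.

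For the second assertion we fix $(d,\theta_0)$ and take $\sigma=s/K+\varepsilon$. For small $\varepsilon$ these are fast shocks, by Lemma \ref{lem:poly}, and $|b|^2-c^2=-K\varepsilon$ by \eqref{res}. Proposition \ref{prop:2d} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm3}}
The states in the statement are those of \eqref{ahead} and \eqref{hug} for
\[
\Gamma=\tfrac23,\qquad d=\tfrac34,\qquad\theta=\tfrac58,\qquad\sigma=\tfrac{20}9 .
\]
We have $R=8/3$, $c^2=|b|^2=11/6$, $A=5/9$ and $\ell=1/4$. This is a resonant fast shock, by Lemma \ref{lem:poly}, and
\[
M=\frac{25\sqrt2}{32},\qquad M^2=\frac{625}{512}>1,\qquad M_*=\frac{5\sqrt2}{4}=\frac85M .
\]
It is violently unstable by Theorem \ref{thm2}.

We now exclude coplanar modes. At six points which follow one another on the real circle $Y^2+\varsigma^2=2$, the cubic of Lemma \ref{lem:circle} takes these values:
\[
\begin{array}{c|c}
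(Y,\varsigma)&99\,\Dc\\ \hline
(0,\sqrt2)&-225\sqrt2\\
(1,1)&125-80\sqrt2\\
(1,-1)&-125-80\sqrt2
\end{array}
\qquad\qquad
\begin{array}{c|c}
(Y,\varsigma)&99\,\Dc\\ \hline
(0,-\sqrt2)&65\sqrt2\\
(-1,-1)&-220+80\sqrt2\\
(-1,1)&220+80\sqrt2
\end{array}
\]
The signs alternate. So $\Dc$ has six real zeros on the conic, and no others. For a coplanar growing mode, $Y$ and $\varsigma$ would then be real. The same would hold for $w$, and for $\eta_2/\omega$ by \eqref{coord}. Since $\Im\omega>0$, this forces $\eta=0$.

For $\eta=0$ the incoming root has $X=1/c_f$, $Y=b_1/c_f$ and $XV_1=1$. As $c\le c_f$,
\[
\triangle\le A+\Gamma\ell+b_1^2-R=\tfrac59+\tfrac16+\tfrac49-\tfrac83<0 .
\]
By Proposition \ref{prop:lop}, there is no coplanar growing mode. \qed

\appendix
\section{Proof of Lemma \ref{lem:end}}\label{app}

The condition $M_*=1$ means that $b_1=1-u$ and $b_2=2u$ for some $u\in(0,1)$. Given $u$ and $\theta$, we have
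\[
\sigma=\frac{4u^2}{\theta},\qquad R=\sigma+(1-u)^2,\qquad |b|^2=1-2u+5u^2,
\]
and $d\in(0,1)$ as soon as $a>0$. By \eqref{hug}, the state is resonant exactly when
\begin{equation}\label{Gam}
\Gamma=\frac{2\bigl(|b|^2-R(1-s)\bigr)}{a(1-\theta)} .
\end{equation}
In view of Lemma \ref{lem:poly} and \eqref{cf}, it suffices to solve \eqref{Gam} with $a>0$, $p_0>0$ and $N>0$. We distinguish two cases.

\medskip
(I) \emph{The case $0<\Gamma\le2$.} We take $\theta=3/5$. Then $a=u(23u-6)/3$, and \eqref{Gam} is
\[
\Gamma=\frac{54+45u+108u^2-427u^3}{40u^2(23u-6)} .
\]
The right-hand side tends to $+\infty$ as $u\downarrow6/23$ and is negative at $u=1$. So there is a solution $u\in(6/23,1)$.

By \eqref{res}, $\sigma=3(2-d)/(10K)$, with $10K=4-6d+3d^2+2\Gamma d$. Hence \eqref{hug} gives
\begin{align*}
100K\gamma p_0&=(4+3d)(4-6d+3d^2)-\Gamma d(4+6d-9d^2)\\
&\ge(3d-2)^2(3d+2)+8(1-d)>0,
\end{align*}
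where we used $\Gamma\le2$ and $4+6d-9d^2>0$.

From \eqref{N},
\begin{align*}
30N_0&=-9-24u+70u^2-432u^3+635u^4,\\
15N_1&=u(-9+67u-183u^2+445u^3).
\end{align*}
Therefore
\begin{multline*}
600u(23u-6)N=-486+4293u-9099u^2+7434u^3\\
+55692u^4-148719u^5+102085u^6 .
\end{multline*}
In terms of $x=2u-1\in(-1/2,1)$, this polynomial, multiplied by $64$, is
\[
\bigl(47575+41016x-73665x^2+17864x^3\bigr)+x^4\bigl(266853+315072x+102085x^2\bigr).
\]
The second bracket is positive for $x\ge-1/2$. For $-1/2\le x\le0$, the first bracket is at least $47575-20508-18417-2233>0$. For $0\le x\le1$, it is at least $47575-32649x>0$. Thus $N>0$.

\medskip
(II) \emph{The case $\Gamma>2$.} We take $\theta=4/7$. Then $a=2u(4u-1)$, and \eqref{Gam} is
\[
\Gamma=\frac{4+4u+8u^2-51u^3}{21u^2(4u-1)} .
\]
The right-hand side tends to $+\infty$ as $u\downarrow1/4$ and is smaller than $2$ at $u=2/5$. So there is a solution $u\in(1/4,2/5)$.

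By \eqref{hug},
\begin{align*}
1029u^2\gamma p_0&=32-264u+u^2(629-832u+2703u^2)\\
&\ge32-264u+589u^2>0,
\end{align*}
since the last quadratic has negative discriminant.

From \eqref{N},
\begin{align*}
7N_0&=-2-6u+15u^2-102u^3+151u^4,\\
14N_1&=u(-8+59u-168u^2+425u^3).
\end{align*}
Therefore
\[
294u(4u-1)N=-32+288u-584u^2+u^3\bigl(270+4151u-11510u^2+3693u^3\bigr).
\]
On $[1/4,2/5]$ the bracket is concave, and it exceeds $325$ at both ends. The cubic $-32+288u-584u^2+325u^3$ is also concave there, and it exceeds $8$ at both ends. Thus $N>0$. \qed

\end{document}
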